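\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hb}{\mathcal H}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1. #2}}

\begin{document}

\title[Extension of basic pluricanonical forms]
{Siu's invariance problem for plurigenera of transversely K\"ahler foliations:
the nef and the Killing cases}
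\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32Q15, 53C12, 32W20, 32G08}
\keywords{Plurigenera, transversely K\"ahler foliation, Killing foliation,
Monge--Amp\`ere equation, extension of sections}

\begin{abstract}
We study the foliated form of Siu's conjecture on the invariance of
plurigenera. For a family of compact taut transversely K\"ahler foliations,
we prove that basic pluricanonical forms extend from a fiber, and hence that
the basic plurigenera are constant, in two cases. In the first, the transverse
canonical bundle is nef and the holonomy is arbitrary. Abundance fails in this
setting, and the proof is analytic. It combines fiberwise twisted
K\"ahler--Einstein metrics with an $L^2$ extension theorem for basic sections.
In the second, the foliation is Killing and no positivity is assumed. There we
show that one nonzero basic pluricanonical form allows all leaves to be closed
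without changing the transverse complex geometry.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, a \emph{transversely K\"ahler family} is a proper submersion
$f:\M\to\Delta$ onto a disk, with connected fibers, together with a
transversely K\"ahler foliation $\F$ on $\M$ for which $f$ is a basic
holomorphic function. Each fiber $M_t:=f^{-1}(t)$ inherits a transversely
K\"ahler foliation $\F_t$, of complex codimension $n\geq1$. Write $K_t$ for its
transverse canonical bundle. The \emph{basic plurigenera} are the numbers
\[
P_m(t):=\dim H^0_b(M_t,mK_t),\qquad m\geq1,
\]
where $H^0_b$ denotes basic holomorphic sections. When the leaves are points,
these are the usual plurigenera of a smooth K\"ahler family.

Y.-T. Siu proved the invariance of plurigenera for projective
families~\cite{Si98,Si02}, and conjectured it for K\"ahler
families~\cite[Conjecture 0.4]{Si02}. M. Levine~\cite{Le83} had treated
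semiample canonical bundles. The nef K\"ahler case was obtained by
J. Chen--S. Rao--K. Wang~\cite{CRW26} and by
F. Deng--J. Ning--Z. Wang--X. Zhou~\cite{DNWZ26}. Using the K\"ahler minimal
model program, Y. Li--M. P\u{a}un--Z. Wang--Zhou~\cite{LPWZ26} removed the
nefness assumption, and K. Liu--X. Wan~\cite{LW26} proved the logarithmic
version.

For foliations, A. El Kacimi-Alaoui~\cite{EK90} established Hodge theory and
the Calabi--Yau theorem in the taut case. The invariance of basic Hodge numbers
was studied by O. Goertsches--H. Nozawa--D. T\"oben~\cite{GNT16} and
P. Ra\'zny~\cite{Ra21}. This covers $m=1$. We have not found the corresponding
question for $m\geq2$ in print.

\begin{problem}\label{problem}
Let $f:(\M,\F)\to\Delta$ be a taut transversely K\"ahler family. Does every
section in $H^0_b(M_0,mK_0)$ extend to a basic holomorphic section near $M_0$?
Is $P_m(t)$ independent of $t$?
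\end{problem}

\subsection{The nef case}

Our first result needs no assumption on the holonomy.

\begin{theorem}[{=Theorem~\ref{thm-nef}}]\label{intro-nef}
Let $f:(\M,\F)\to\Delta$ be a taut transversely K\"ahler family, and suppose
that $K_t$ is nef for every $t$. Then, for every $m\geq1$, each section in
$H^0_b(M_0,mK_0)$ extends to a basic holomorphic section near $M_0$, and
$P_m(t)$ is constant.
\end{theorem}

The leaf space is in general not Hausdorff, and a nef transverse canonical
bundle need not be semiample (Example~\ref{ex-hilbert}). So this case cannot be
reduced to Levine's argument through abundance.

The weights in the proof are the normalized fiberwise twisted
K\"ahler--Einstein volume forms, as used for manifolds in~\cite{CRW26}. Their
positivity comes from the formula of G. Schumacher~\cite{Sc12} and
P\u{a}un~\cite{Pa17}. We bound them by an auxiliary Monge--Amp\`ere equation, in
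the manner of B. Guo--D. H. Phong--F. Tong~\cite{GPT23}. The main difficulty is
the extension step. The proof of J. Cao's extension theorem~\cite{Cao17} glues
local extensions by a partition of unity, and small basic cut-off functions do
not exist when leaves are dense. We glue with cut-off functions that are not
basic, and then solve the $\db$-equation in the Hilbert space of basic forms
(Proposition~\ref{prop-extension}).

\subsection{The Killing case}

A Riemannian foliation is \emph{Killing} if its Molino sheaf is constant. This
holds on simply connected manifolds, and for locally free isometric actions of
$\mathbb R^p$. We call it \emph{virtually Killing} if its pullback to a finite
cover is Killing.

\begin{theorem}[{=Theorem~\ref{thm-killing}}]\label{intro-killing}
Let $f:(\M,\F)\to\Delta$ be a taut transversely K\"ahler family, and suppose
that $\F_0$ is virtually Killing; for instance, that $\pi_1(M_0)$ is finite.
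Then the conclusions of Theorem~\ref{intro-nef} hold with no positivity
assumption on $K_t$.
\end{theorem}

A Killing foliation can be deformed to one with compact leaves, by
A. Haefliger--\'E. Salem~\cite{HS90} and F. Caramello--T\"oben~\cite{CT19}. We
need a deformation that leaves the transverse holomorphic structure of the whole
family unchanged. We construct one, assuming that some $P_m(0)$ is nonzero
(Proposition~\ref{prop-closing}), and then apply the theorem of Liu--Wan.
Theorem~\ref{intro-killing} thus depends on the preprint~\cite{LW26}, while
Theorem~\ref{intro-nef} does not.

These two theorems do not settle Problem~\ref{problem} in full. The following
case is left open.

\begin{question}
Are the basic plurigenera constant when the Molino sheaf has infinite monodromy
and the transverse canonical bundle is not nef?
\end{question}

The paper is arranged as follows. Section~\ref{sec-prelim} fixes notation and
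proves the uniform Monge--Amp\`ere estimate. Section~\ref{sec-nef} contains the
extension theorem for basic sections and the proof of Theorem~\ref{intro-nef}.
Section~\ref{sec-killing} proves Theorem~\ref{intro-killing}.

\section{Preliminaries and a uniform estimate}\label{sec-prelim}

We write $dd^c=\sqrt{-1}\,\partial\db$. All foliations have oriented leaves.

\subsection{Basic notions in transverse geometry}

A transversely holomorphic foliation is given by local submersions
$\pi_i:U_i\to T_i$, with connected fibers, onto open subsets $T_i$ of a complex
vector space, the transition maps being holomorphic. We call the $T_i$
\emph{local transversals}. An object is \emph{basic} if it is locally pulled
back from the $T_i$. The foliation is \emph{transversely K\"ahler} if it has a
basic K\"ahler form. Let $N$ be the normal bundle of the foliation.

\begin{definition}
A foliation with $p$-dimensional leaves is \emph{taut} if there is a $p$-form
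$\chi$, positive on the leaves, such that $d\chi(v_1,\dots,v_p,\cdot)=0$ whenever
$v_1,\dots,v_p$ are tangent to the leaves. A family is taut if $\F_0$ is.
\end{definition}

For the compact foliations considered here, this is equivalent to the
nonvanishing of the top basic cohomology~\cite{Ma92}, which is the standing
hypothesis of~\cite{EK90}.

Fix a taut transversely K\"ahler family, with basic K\"ahler form $\Omega$. Lift
$\partial/\partial\operatorname{Re}t$ and $\partial/\partial\operatorname{Im}t$
to basic sections of $N$ orthogonal to the fibers, and represent them by vector
fields $V_1,V_2$ on $\M$. Their flows preserve $\F$. Hence
$(x,a+\sqrt{-1}\,b)\mapsto\exp(aV_1+bV_2)(x)$ is a diffeomorphism
\begin{equation}\label{eq-trivial}
M_0\times\Delta\cong\M
\end{equation}
over $\Delta$, under which the leaves of $\F$ are the sets
$(\text{leaf of }\F_0)\times\{t\}$. So the smooth foliation does not depend on
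$t$, and we pull back $\chi$ to $\M$.

For a section $\nu$ of $\bigwedge^{\rm top}N^*$, on $\M$ or on a fiber, we write
$\int\nu$ for $\int\nu\wedge\chi$. Let $\alpha$ be a locally defined basic form
of degree one less than the real codimension. Then $\alpha\wedge d\chi=0$, and so
\begin{equation}\label{eq-stokes}
\int\zeta\,d\alpha=-\int d_H\zeta\wedge\alpha
\end{equation}
for every smooth function $\zeta$, basic or not, with compact support in the
domain of $\alpha$. Here $d_H\zeta$ is the section of $N^*$ defined by
$d_H\zeta\wedge\beta\wedge\chi=d\zeta\wedge\beta\wedge\chi$ for all
$\beta\in\bigwedge^{{\rm top}-1}N^*$. It equals $d\zeta$ when $\zeta$ is basic.
We write $\db_H\zeta$ for its $(0,1)$-part. By~\eqref{eq-stokes}, the formal
adjoints computed on local transversals are adjoints on compactly supported
basic forms.

Let $K=\bigwedge^{n+1,0}N^*$. Wedging with $dt$ identifies $K_t$ with
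$K|_{M_t}$. Fix a smooth basic Hermitian metric on $K$, with local weights $\Phi$
and curvature form $\theta=dd^c\Phi$. It induces basic volume forms
$dV_t=e^{\Phi}\sqrt{-1}^{\,n^2}dz\wedge d\bar z$ on the fibers. A subscript $t$
denotes restriction to $M_t$.

\begin{definition}
The bundle $K_t$ is \emph{nef} if, for every $\eps>0$, there is a smooth basic
function $\phi$ on $M_t$ with $\theta_t+\eps\Omega_t+dd^c\phi>0$.
\end{definition}

\begin{theorem}[{El Kacimi-Alaoui~\cite[\S3]{EK90}; see also~\cite{BHV18}}]
\label{thm-ek}
Let $(M,\F,\omega)$ be a compact connected taut transversely K\"ahler foliation
of complex codimension $n$, and let $F$ be a smooth basic function.
\begin{enumerate}[(i)]
\item There is a unique smooth basic $\phi$ with $\omega+dd^c\phi>0$ and
$(\omega+dd^c\phi)^n=e^{\phi+F}\omega^n$.
\item If $\int e^F\omega^n=\int\omega^n$, there is a smooth basic $v$ with
$\omega+dd^cv>0$ and $(\omega+dd^cv)^n=e^F\omega^n$.
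\item Every basic cohomology class has a unique harmonic representative, and the
transverse complex structure $J$ preserves harmonic $1$-forms.
\end{enumerate}
\end{theorem}

Montel's theorem, applied to orthonormal systems of sections on local
transversals, shows that $P_m(t)$ is finite and upper semicontinuous. If all
sections extend from every fiber, then $P_m(t)$ is also lower semicontinuous, and
so constant. The hypotheses of our theorems hold at every fiber, so we only need
to prove their extension statements.

\begin{example}\label{ex-hilbert}
Let $\Gamma\subset\mathrm{PSL}_2(\mathbb R)^2$ be a torsion-free irreducible
cocompact lattice. Foliate $\Gamma\backslash\mathbb H^2$ by the images of
$\mathbb H\times\{w\}$. This foliation is taut, and the Poincar\'e metric in $w$
gives its transverse canonical bundle positive curvature. A basic pluricanonical
form is invariant under a dense subgroup of $\mathrm{PSL}_2(\mathbb R)$, so it
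vanishes. Thus abundance fails.
\end{example}

\begin{example}
Let $A\to B$ be an abelian scheme over a compact K\"ahler manifold, with real
multiplication by an order in a real quadratic field. The real homology of the
fibers splits as $\mathbb V_1\oplus\mathbb V_2$. Foliate $A$ by the directions
$\mathbb V_2$. This foliation is taut and transversely K\"ahler, and its Molino
sheaf is $\mathbb V_1$. Its basic plurigenera are $h^0(B,m(K_B+\lambda_1))$, where
$\lambda_1$ is the determinant of the Hodge bundle of $\mathbb V_1$. So nonzero
plurigenera also occur for foliations that are not virtually Killing.
\end{example}

\subsection{A uniform estimate}

\begin{lemma}\label{lem-skoda}
Fix $B>0$.
\begin{enumerate}[(i)]
\item Let $t$ range over a compact subset of $\Delta$. There is $C_0\geq0$ such
that $\psi\leq C_0$ for every smooth basic $\psi$ on $M_t$ with
$dd^c\psi\geq-B\Omega_t$ and $\int e^\psi dV_t=1$.
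\item There are $a,C>0$ such that $\int e^{-av}dV_0\leq C$ for every smooth basic
$v$ on $M_0$ with $dd^cv\geq-B\Omega_0$ and $\sup v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely many charts, with bounded potentials $\rho_i$ for $\Omega$. The
functions $e^{\psi+B\rho_i}$ are plurisubharmonic on the local transversals. The
sub-mean value inequality gives (i).

For (ii), take a sequence of such functions $v$. After passing to a subsequence,
on each local transversal it either converges in $L^1_{\rm loc}$ or tends to
$-\infty$ locally uniformly. Since $M_0$ is connected, the same alternative holds
in all charts. The normalization excludes the second one. So the functions
$v+B\rho_i$ form relatively compact families in $L^1_{\rm loc}$, and the uniform
Skoda theorem~\cite{Ze01} applies.
\end{proof}

\begin{proposition}\label{prop-estimate}
Fix $m\geq1$ and $s\in H^0_b(M_0,mK_0)$. For $0<\eps\leq1$, put
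$\theta_\eps:=\theta_0+\eps\Omega_0$. Let $\psi$ be a smooth basic function on
$M_0$ such that $\omega_\eps:=\theta_\eps+dd^c\psi>0$ and $\int e^\psi dV_0=1$.
Suppose that $\omega_\eps^n$ is a constant multiple of $e^\psi dV_0$. Then
\[
\int_{M_0}|s|^2e^{-m\psi}\,dV_0\leq C,
\]
with $C$ independent of $\eps$ and $\psi$.
\end{proposition}

\begin{proof}
We may assume that $s\neq0$ and $|s|\leq1$. Put $u:=\frac1m\log|s|^2\leq0$. Where
$s\neq0$, we have $\theta_\eps+dd^cu=\eps\Omega_0\geq0$. Choose $B$ with
$\theta_\eps\leq B\Omega_0$ for all $\eps\leq1$, and take $C_0,a$ from
Lemma~\ref{lem-skoda}.

Set $w:=C_0+1-\psi\geq1$ and $A:=\int we^\psi dV_0$. Since $-xe^x\leq1$, the
number $A$ is bounded independently of $\eps$ and $\psi$. By
Theorem~\ref{thm-ek}(ii), there is a smooth basic $v$ with
\[
\theta_\eps+dd^cv>0,\qquad
(\theta_\eps+dd^cv)^n=\frac wA\,\omega_\eps^n,\qquad \sup v=0 .
\]
Put $\gamma:=\min\{1/2,a/m\}$ and $G:=(1-\gamma)u+\gamma v-\psi$. The function
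$G$ attains its maximum at a point $x$ with $s(x)\neq0$. At $x$,
\[
\omega_\eps\geq(1-\gamma)(\theta_\eps+dd^cu)+\gamma(\theta_\eps+dd^cv)
\geq\gamma(\theta_\eps+dd^cv).
\]
Taking $n$-th powers gives $w(x)\leq A\gamma^{-n}$. Therefore
$G\leq G(x)\leq-\psi(x)\leq A\gamma^{-n}$ on $M_0$. It follows that
$u-\psi\leq A\gamma^{-n}-\gamma v$. As $m\gamma\leq a$,
Lemma~\ref{lem-skoda}(ii) bounds $\int e^{m(u-\psi)}dV_0$.
\end{proof}

\section{Extension in the nef case}\label{sec-nef}

\subsection{Transverse twisted K\"ahler--Einstein metrics}

The following construction is the transverse form of~\cite[\S3.1]{CRW26}.

\begin{proposition}\label{prop-weights}
Suppose that every $K_t$ is nef, and fix $s\in H^0_b(M_0,mK_0)$. After shrinking
$\Delta$, there are smooth basic functions $\psi_\eps$ on $\M$, for
$0<\eps\leq1$, and a constant $C$ independent of $\eps$, such that
\begin{equation}\label{eq-weights}
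\theta+dd^c\psi_\eps\geq-\eps\Omega,\qquad
\psi_\eps\leq C,\qquad
\int_{M_0}|s|^2e^{-m\psi_\eps}\,dV_0\leq C .
\end{equation}
\end{proposition}

\begin{proof}
By nefness and Theorem~\ref{thm-ek}(i), each $M_t$ carries a unique smooth basic
function $\phi_{t,\eps}$ with
\[
\omega_{t,\eps}:=\theta_t+\eps\Omega_t+dd^c\phi_{t,\eps}>0,\qquad
\omega_{t,\eps}^n=e^{\phi_{t,\eps}}dV_t .
\]
The linearized operator is $\Delta_{\omega_{t,\eps}}-1$. It is transversely
elliptic, symmetric and negative, so it is an isomorphism between basic Sobolev
spaces~\cite{EK90}. By~\eqref{eq-trivial} and the implicit function theorem, the
$\phi_{t,\eps}$ form a smooth basic function $\phi_\eps$ on $\M$.

The number $V_\eps:=\int_{M_t}(\theta_t+\eps\Omega_t)^n$ does not depend on $t$,
by Stokes' formula over a path in $\Delta$. Put
$\psi_\eps:=\phi_\eps-\log V_\eps$. Then $\int_{M_t}e^{\psi_\eps}dV_t=1$, and the
last two bounds in~\eqref{eq-weights} follow from Lemma~\ref{lem-skoda}(i) and
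Proposition~\ref{prop-estimate}.

It remains to show that $\tau:=\theta+\eps\Omega+dd^c\psi_\eps$ is semipositive.
On a local transversal with coordinates $(z,t)$, write $\tau=dd^cg$. The equation
gives
\[
dd^c\log\det(g_{\alpha\bar\beta})=\tau-\eps\Omega .
\]
Let $V$ be the lift of $\partial/\partial t$ that is $\tau$-orthogonal to the
fibers. Its squared length is the basic function
$c=g_{t\bar t}-g_{t\bar\beta}g^{\bar\beta\alpha}g_{\alpha\bar t}$. At a given
point, choose coordinates with $g_{\alpha\bar\beta}=\delta_{\alpha\beta}$ and
$g_{t\bar\beta}=0$. There
\begin{align*}
\partial_t\partial_{\bar t}\log\det(g_{\alpha\bar\beta})
&=\sum g_{\alpha\bar\alpha t\bar t}-\sum|g_{\alpha\bar\beta t}|^2,\\
\Delta_{\omega_{t,\eps}}c
&=\sum g_{\alpha\bar\alpha t\bar t}-\sum|g_{\alpha\bar\beta t}|^2
-\sum|g_{t\bar\alpha\bar\beta}|^2 .
\end{align*}
Subtracting gives the Schumacher--P\u{a}un identity~\cite{Sc12,Pa17}
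\[
c-\Delta_{\omega_{t,\eps}}c=\sum|g_{t\bar\alpha\bar\beta}|^2
+\eps\,\Omega(V,\bar V)\geq0 .
\]
At a minimum of $c$ on the compact fiber $M_t$, this yields $c\geq0$. Since $\tau$
is positive along the fibers, $\tau\geq0$.
\end{proof}

\subsection{The Hilbert space of basic forms}

Let $\Delta'\Subset\Delta$ be a disk with Poincar\'e form $\omega_P$. On
$\M':=f^{-1}(\Delta')$ we use the basic K\"ahler form
$\Omega':=\Omega+f^*\omega_P$. Give $L:=(m-1)K$ any smooth basic Hermitian
metric. Let $\mathcal D^q$ be the space of smooth basic $L$-valued
$(n+1,q)$-forms with compact support in $\M'$. Let $\Hb^q$ be its closure in the
space of all $L^2$ sections of the same bundle, and let $P$ be the orthogonal
projection onto $\Hb^q$.

Elements of $\Hb^q$ are locally pulled back from $L^2$ forms on the transversals.
Multiplication by a bounded smooth basic function, or by a bounded continuous
function of $t$, preserves $\Hb^q$ and so commutes with $P$. In particular, $P$
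does not change when the metric of $L$ is multiplied by a smooth basic function
with positive upper and lower bounds.

\begin{lemma}\label{lem-density}
The operator $D=\db+\db^*$, with domain $\bigoplus_q\mathcal D^q$, is essentially
self-adjoint on $\bigoplus_q\Hb^q$.
\end{lemma}

\begin{proof}
We use P. Chernoff's method~\cite{Ch73}; compare~\cite{GK91}. The operator is
symmetric by~\eqref{eq-stokes}. By~\cite[Lemma 2.1]{Ch73}, it suffices to solve
$\partial_\sigma u=\sqrt{-1}\,Du$ in $\bigoplus\mathcal D^q$ for all times
$\sigma$, with any initial value in that space.

On a local transversal this is a symmetric hyperbolic system, whose propagation
speed for $\Omega'$ is a fixed constant. Over a compact subset of $\M'$, it can
therefore be solved in charts for a uniform short time. The local solutions agree
on overlaps, by uniqueness in domains of dependence. They define a basic
solution. The image under $f$ of its support spreads with bounded speed for
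$\omega_P$. Since $\omega_P$ is complete and $f$ is proper, the support stays in a
fixed compact set on each bounded time interval. So the solution exists for all
times.
\end{proof}

We use the lemma in the following way. Suppose that $u,u'\in\bigoplus\Hb^q$
satisfy $\langle u,D\phi\rangle=\langle u',\phi\rangle$ for all
$\phi\in\bigoplus\mathcal D^q$. Then there are $u_j\in\bigoplus\mathcal D^q$ with
$u_j\to u$ and $Du_j\to u'$ in $L^2$. In particular, $Du=u'$ as distributions on
every local transversal.

\subsection{Extension of basic pluricanonical sections}

We recall a local extension theorem.

\begin{theorem}[{T. Ohsawa~\cite{Oh88}}]\label{thm-ohsawa}
Let $T\subset\mathbb C^n_z\times\mathbb C_w$ be pseudoconvex, and let $\varphi$ be
plurisubharmonic on $T$. Every holomorphic function $h$ on $T\cap\{w=0\}$ with
$\int|h|^2e^{-\varphi}<\infty$ has a holomorphic extension $H$ to $T$ with
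\[
\int_T\frac{|H|^2e^{-\varphi}}{(1+|w|^2)^2}\leq C\int_{T\cap\{w=0\}}|h|^2e^{-\varphi},
\]
where $C$ is an absolute constant.
\end{theorem}

\begin{proposition}\label{prop-extension}
Let $f:(\M,\F)\to\Delta$ be a taut transversely K\"ahler family, and let
$s\in H^0_b(M_0,mK_0)$. Suppose that there are smooth basic functions
$\psi_\eps$, for $0<\eps\leq1$, satisfying~\eqref{eq-weights}. Then $s$ extends to
a basic holomorphic section of $mK$ near $M_0$.
\end{proposition}

\begin{proof}
After rescaling $t$, we may fix the following data. There are finitely many
charts $U_i\to T_i=\mathbb B^n\times\{|t|<1\}$, each relatively compact in a
larger chart. There is a partition of unity $(\zeta_i)$ on $M_0$, pulled back
by~\eqref{eq-trivial}, with
$\operatorname{supp}\zeta_i\times\{|t|\leq1/2\}\Subset U_i$. We take
$\Delta'=\{|t|<1/4\}$.

Let $0<\delta<1/4$, and put $k:=2m$. The number $\eps$ will be chosen in Step 3.
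Constants $C$ are independent of $\delta$ and $\eps$.

\step1{Local extensions.}
On $T_i$, write $\Omega=dd^c\rho_i$ with $\rho_i$ bounded. The function
$m(\Phi+\psi_\eps+\eps\rho_i)$ is plurisubharmonic. Pull it back by
$t=\delta w^k$ and apply Theorem~\ref{thm-ohsawa}. Averaging over the $k$-th roots
of unity gives a holomorphic extension $S_i$ of $s$ to $T_i$ with
\begin{equation}\label{eq-local}
\int_{T_i}W_\delta\,|S_i|^2e^{-m\psi_\eps}\leq C,\qquad
W_\delta:=\frac{\delta^{2/k}|t|^{2/k-2}}{(\delta^{2/k}+|t|^{2/k})^2}.
\end{equation}
We have $W_\delta\geq\delta^{2/k}/4$ everywhere, and
\begin{equation}\label{eq-W}
4W_\delta\geq\delta^{-2/k}|t|^{2/k-2}\geq\delta^{-2}
\qquad\text{for }|t|\leq\delta .
\end{equation}
Since $\psi_\eps\leq C$, the $C^1$ norm of $S_i$ on a fixed compact subset of
$T_i$ is at most $C\delta^{-1/k}$.

We also fix a smooth basic extension $\hat s$ of $s$ with
$|\db\hat s|\leq C|t|$. To obtain it, start from any smooth basic extension,
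which exists by~\eqref{eq-trivial}. Along $M_0$ its $\db$-derivative has the form
$d\bar t\wedge s_1$ with $s_1$ basic. Subtract $\bar t$ times a basic extension of
$s_1$.

\step2{Gluing.}
On $\M'$, put
\[
\tilde s:=\sum_i\zeta_iS_i,\qquad g:=\sum_i\db_H\zeta_i\wedge S_i .
\]
These sections need not be basic. All the $S_i$ agree with $\hat s$ on $M_0$, and
$\sum\db_H\zeta_i=0$. Hence
\begin{equation}\label{eq-gluing}
|\tilde s-\hat s|+|g|\leq C\delta^{-1/k}|t| .
\end{equation}
Fix a smooth function $\vartheta:\mathbb R\to[0,1]$ that equals $1$ on
$(-\infty,1/2]$ and $0$ on $[1,\infty)$, and put
$\vartheta_\delta:=\vartheta(|t|^2/\delta^2)$. Define
\begin{gather*}
b:=\frac{\vartheta_\delta\tilde s-\hat s}{t},\qquad v_0:=\frac{\db\hat s}{t},\\
v_1:=\delta^{-2}\vartheta'(|t|^2/\delta^2)\,d\bar t\wedge\tilde s,\qquad
v_2:=\frac{\vartheta_\delta\,g}{t},\qquad v:=v_1+v_2 .
\end{gather*}
For fixed $\delta$ and $\eps$, all of them are bounded. We regard them as
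$L$-valued forms of type $(n+1,0)$ or $(n+1,1)$. Until Step 4, inner products are
taken with $\Omega'$ and the weight $e^{-(m-1)\psi_\eps}$.

Apply~\eqref{eq-stokes} on $\{|t|>r\}$ with a cut-off in $t$, and let $r\to0$. The
cut-off error is $O(r)$, because the forms are bounded. We obtain
\begin{equation}\label{eq-weak}
\langle b,\db^*\phi\rangle=\langle v-v_0,\phi\rangle
\qquad(\phi\in\mathcal D^1).
\end{equation}
In the same way, $\langle v_0,\db^*\beta\rangle=0$ for $\beta\in\mathcal D^2$.
Taking $\phi=\db^*\beta$ in~\eqref{eq-weak} gives
\begin{equation}\label{eq-closed}
\langle v,\db^*\beta\rangle=0\qquad(\beta\in\mathcal D^2).
\end{equation}

By~\eqref{eq-local}, \eqref{eq-W} and $\psi_\eps\leq C$,
\begin{equation}\label{eq-shell}
\delta^{-2}\int_{|t|<\delta}|\tilde s|^2e^{-(m-1)\psi_\eps}\leq C .
\end{equation}
To estimate $v_2$, write
$|g|^2|t|^{-2}e^{-(m-1)\psi_\eps}=X^{1-1/m}Y^{1/m}$, where
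\[
X:=\delta^{-2/k}|t|^{2/k-2}|g|^2e^{-m\psi_\eps},\qquad
Y:=|g|^2|t|^{-2}(\delta/|t|)^{2(m-1)/k}.
\]
Over $\{|t|<\delta\}$, the integral of $X$ is at most $C$ by~\eqref{eq-local}
and~\eqref{eq-W}. That of $Y$ is at most $C\delta^{2-2/k}\leq C\delta$
by~\eqref{eq-gluing}. The $L^2$ norm of an $(n+1,1)$-form decreases when $\Omega$
is replaced by $\Omega'$. So H\"older's inequality gives
\begin{equation}\label{eq-error}
\|v_2\|^2\leq C\delta^{1/m}.
\end{equation}

\step3{Solving the $\db$-equation with a small error.}
Put
\[
r:=-\log(|t|^2+\delta^2)>1,\qquad \eta:=r+\log r,\qquad \lambda:=(1+r)^2 .
\]
A direct computation shows that
\[
-dd^c\eta-\lambda^{-1}\sqrt{-1}\,\partial\eta\wedge\db\eta
\geq\frac{\delta^2}{(|t|^2+\delta^2)^2}\sqrt{-1}\,dt\wedge d\bar t .
\]
Now choose $\eps$ so small that $(m-1)\eps\sup\eta\leq\delta^{1/m}$. The curvature
of $L$ is at least $-(m-1)\eps\Omega'$.

The twisted Bochner--Kodaira inequality~\cite[\S2]{De00} uses only the local
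K\"ahler identities and integration by parts. It therefore holds on
$\mathcal D^1$. Let $\iota$ be the adjoint of $d\bar t\wedge\cdot$. For
$\phi\in\mathcal D^1$, the inequality gives
\begin{equation}\label{eq-bochner}
\Bigl\|\frac{\delta\,\iota\phi}{|t|^2+\delta^2}\Bigr\|^2
\leq Q(\phi)+\|\eta^{1/2}\db\phi\|^2,\qquad
Q(\phi):=\|(\eta+\lambda)^{1/2}\db^*\phi\|^2+\delta^{1/m}\|\phi\|^2 .
\end{equation}

Let $\phi_1$ be the projection of $\phi$ onto the orthogonal complement of
$\db^*\mathcal D^2$ in $\Hb^1$. Weakly, $\db\phi_1=0$ and
$\db^*\phi_1=\db^*\phi$. By Lemma~\ref{lem-density},
inequality~\eqref{eq-bochner} also holds for $\phi_1$, and its right-hand side is
then at most $Q(\phi)$. By~\eqref{eq-closed}, we have
$\langle v,\phi\rangle=\langle v,\phi_1\rangle$. Using~\eqref{eq-shell} for $v_1$
and~\eqref{eq-error} for $v_2$, we get
\[
|\langle v,\phi\rangle|^2\leq C\,Q(\phi)\qquad(\phi\in\mathcal D^1).
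\]
The Hahn--Banach theorem now provides $u\in\Hb^0$ and $e\in\Hb^1$ such that
\begin{equation}\label{eq-solution}
\langle v,\phi\rangle=\langle u,\db^*\phi\rangle+\langle e,\phi\rangle,\qquad
\|(\eta+\lambda)^{-1/2}u\|\leq C,\qquad \|e\|^2\leq C\delta^{1/m}.
\end{equation}

\step4{Passage to the limit.}
Put $y_\delta:=Pb-u\in\Hb^0$. The form $v_0$ lies in $\Hb^1$, as one sees by
cutting it off with functions of $t$. By~\eqref{eq-weak}, \eqref{eq-solution} and
Lemma~\ref{lem-density},
\[
\db y_\delta=e-v_0
\]
as distributions on local transversals.

Since $\psi_\eps\leq C$, the bounds in~\eqref{eq-solution} remain true without the
weight $e^{-(m-1)\psi_\eps}$. By~\eqref{eq-gluing},
$|b|\leq C\delta^{-1/k}\mathbf 1_{\{|t|<\delta\}}+C/|t|$, and so
$\int|t||b|^2\leq C$. The projection $P$ does not depend on the weight, and it
commutes with multiplication by $|t|^{1/2}$. Moreover $\eta+\lambda\leq C/|t|$.
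Altogether,
\[
\int_{\M'}|t|\,|y_\delta|^2\leq C .
\]
Thus, on local transversals, $y_\delta$ is bounded in $L^1_{\rm loc}$ and
$\db y_\delta$ is bounded in $L^2_{\rm loc}$. By ellipticity, $y_\delta$ is
bounded in $L^2_{\rm loc}$.

Let $y$ be a weak limit along a sequence $\delta\to0$. It is basic, and
$\db y=-v_0$. Hence $S:=\hat s+ty$ is a basic holomorphic section of $mK$ on
$\M'$. As $(S-\hat s)/t$ is locally square integrable, $S|_{M_0}=s$.
\end{proof}

\begin{theorem}\label{thm-nef}
Let $f:(\M,\F)\to\Delta$ be a taut transversely K\"ahler family, and suppose
that $K_t$ is nef for every $t$. Then, for every $m\geq1$, each section in
$H^0_b(M_0,mK_0)$ extends to a basic holomorphic section near $M_0$, and
$P_m(t)$ is constant.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop-weights} and~\ref{prop-extension}.
\end{proof}

\section{Extension in the Killing case}\label{sec-killing}

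We recall what we need from P. Molino's theory~\cite[Chapter 5]{Mo88}. A Killing
foliation on a compact connected manifold has a finite-dimensional abelian Lie
algebra $\mathfrak a$ of basic sections of $N$, formed by the global sections of
its Molino sheaf. Their local flows are limits of holonomy maps, so they preserve
every basic tensor. Each leaf closure is a compact submanifold, whose tangent
spaces are spanned by the leaves and by $\mathfrak a$.

Suppose that $\F_0$ is Killing. By~\eqref{eq-trivial}, the algebra $\mathfrak a$
acts on the local transversals of $\M$. It preserves $t$, $J$, $\Omega$ and all
basic pluricanonical forms.

\subsection{Closing the leaves}

The first lemma is a transverse analogue of the theorem of A. Fujiki~\cite{Fu78}
and D. Lieberman~\cite{Li78} on vector fields of non-uniruled K\"ahler manifolds.

\begin{lemma}\label{lem-connection}
Suppose that $\F_0$ is taut and Killing, and that $P_m(0)>0$ for some $m$. Then
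there is a closed basic $\mathfrak a$-valued $1$-form $\alpha$ on $M_0$ with
$\alpha(\xi)=\xi$ for all $\xi\in\mathfrak a$.
\end{lemma}

\begin{proof}
Take $0\neq s\in H^0_b(M_0,mK_0)$ and $0\neq\xi\in\mathfrak a$. The basic form
$\beta:=\iota_\xi\Omega_0$ is closed. We first show that it is not the
differential of a basic function $h$.

Since $\xi$ is real holomorphic and $L_\xi s=0$, we also have $L_{J\xi}s=0$. So
$J\xi$ preserves the basic volume form $\mu:=|s|^{2/m}dV_0$. If $\beta=dh$, then
\[
d(h\,\iota_{J\xi}\mu)=|\xi|^2\mu\qquad\text{on }\{s\neq0\}.
\]
Put $\zeta_r:=1-\vartheta(|s|^2/r)$, with $\vartheta$ as in
Section~\ref{sec-nef}. The equation $L_{J\xi}s=0$ gives
$|J\xi(|s|^2)|\leq C|s|^2$. Hence $J\xi(\zeta_r)$ is uniformly bounded and
supported in $\{|s|^2\leq r\}$. By~\eqref{eq-stokes},
\[
\int\zeta_r|\xi|^2\mu=-\int h\,J\xi(\zeta_r)\,\mu\longrightarrow0
\qquad(r\to0).
\]
As $\{s\neq0\}$ is dense, $\xi=0$, a contradiction.

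Thus the harmonic representative $\beta_0$ of $[\beta]$ is nonzero. By
Theorem~\ref{thm-ek}(iii), the form $\gamma:=\beta_0\circ J$ is closed. Since
$\beta$ is the metric dual of $J\xi$,
\[
\int\gamma(\xi)\,\Omega_0^n=\int\langle\beta_0,\beta\rangle\,\Omega_0^n
=\int|\beta_0|^2\,\Omega_0^n>0 .
\]
For every closed basic $1$-form $\gamma'$, the function $\gamma'(\xi)$ is
constant, because $L_\xi\gamma'=0$. Evaluation is therefore a linear map from
closed basic $1$-forms to $\mathfrak a^*$. We have shown that it is onto, and the
lemma follows.
\end{proof}

We now perturb $\alpha$ to a form with rational periods, as in D. Tischler's
argument~\cite{Ti70}.

\begin{proposition}\label{prop-closing}
Under the assumptions of Lemma~\ref{lem-connection}, there are a K\"ahler orbifold
$\mathcal X$ and a proper holomorphic submersion $\mathcal X\to\Delta$ with
connected fibers, with the following property. For all $l\geq1$, all $t\in\Delta$
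and all disks $\Delta'\subset\Delta$, there are isomorphisms
\[
H^0_b(M_t,lK_t)\cong H^0(\mathcal X_t,lK_{\mathcal X_t}),\qquad
H^0_b(f^{-1}\Delta',lK)\cong H^0(\mathcal X|_{\Delta'},lK_{\mathcal X/\Delta}),
\]
compatible with restriction.
\end{proposition}

\begin{proof}
\step1{A new foliation with the same local transversals.}
Identify $\mathfrak a$ with $\mathbb R^d$. Choose a $C^0$-small closed
$\mathbb R^d$-valued $1$-form $\beta$ on $M_0$ such that $\alpha+\beta$ has
rational periods. The form $\beta$ need not be basic. Pull it back to $\M$.

Let $x\in\M$, and let $\pi:U\to T$ be a chart of $\F$ at $x$. Write $\beta=db$
near $x$, with $b(x)=0$. Define, near $x$,
\[
\pi'(y):=\exp(b(y))\cdot\pi(y),
\]
where $\exp$ denotes the local action of $\mathfrak a$ on $T$. The differential
of $\pi'$ at $x$ is given by the bundle map
\[
T\M\to N,\qquad v\mapsto[v]+\beta(v).
\]
This map is onto because $\beta$ is small. So the maps $\pi'$ are submersions.
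The algebra $\mathfrak a$ is abelian and commutes with holonomy. Hence any two of
the maps $\pi'$ differ locally by a holonomy map of $\F$ composed with $\exp(c)$,
for a constant $c\in\mathfrak a$. These transition maps preserve $t$, $J$ and
$\Omega$. The maps $\pi'$ therefore define a transversely K\"ahler foliation $\G$
on $\M$, for which $f$ is basic and holomorphic.

\step2{Compactness of the leaves.}
Under~\eqref{eq-trivial}, the foliation $\G$ is the same on every fiber, so we
work on $M_0$. A vector $v$ is tangent to $\G$ exactly when it is tangent to a
leaf closure of $\F_0$ and $(\alpha+\beta)(v)=0$. Since $\alpha(\xi)=\xi$, every
leaf closure $Z$ has dimension $p+d$, where $p$ is the common dimension of the
leaves of $\F$ and $\G$.

The form $\alpha+\beta$ integrates to a map from $M_0$ to a $d$-dimensional torus.
By the dimension count, its restriction to $Z$ is a submersion. The leaves of $\G$
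in $Z$ are the connected components of its fibers, so they are compact. The leaf
space of a Riemannian foliation with compact leaves is an
orbifold~\cite[Chapter 3]{Mo88}. Thus $\mathcal X:=\M/\G$ is a K\"ahler orbifold,
and $f$ induces the required submersion.

\step3{Comparison of sections.}
An $\F$-basic section is locally $\pi^*\sigma$, with $\sigma$ invariant under
$\mathfrak a$. The rule $\pi^*\sigma\mapsto\pi'^*\sigma$ identifies the $\F$-basic
holomorphic sections with the $\mathfrak a$-invariant $\G$-basic ones. The latter
are the $\mathfrak a$-invariant pluricanonical forms on $\mathcal X$, or on
$\mathcal X_t$.

It remains to see that every pluricanonical form on $\mathcal X_t$ is invariant.
An element of $\mathfrak a$ generates a holomorphic action of $\mathbb C$ on the
compact orbifold $\mathcal X_t$. The induced action on the finite-dimensional
space $H^0(\mathcal X_t,lK_{\mathcal X_t})$ preserves $\int|\sigma|^{2/l}$. Its
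orbits are bounded, so it is trivial by Liouville's theorem. Over $\Delta'$, we
apply this fiber by fiber.
\end{proof}

\subsection{Extension on the orbifold}

We use the logarithmic extension theorem for K\"ahler families. The case $B=0$ is
due to Li--P\u{a}un--Wang--Zhou~\cite{LPWZ26}.

\begin{theorem}[{Liu--Wan~\cite{LW26}}]\label{thm-lw}
Let $Y\to\Delta$ be a proper holomorphic submersion with connected fibers from a
K\"ahler manifold. Let $B$ be a $\mathbb Q$-divisor with coefficients in $[0,1)$,
whose support has relative simple normal crossings. If $mB$ is integral, then
every section of $m(K_{Y_0}+B|_{Y_0})$ extends to a section of
$m(K_{Y/\Delta}+B)$ near $Y_0$.
\end{theorem}

\begin{theorem}\label{thm-killing}
Let $f:(\M,\F)\to\Delta$ be a taut transversely K\"ahler family, and suppose
that $\F_0$ is virtually Killing. Then, for every $m\geq1$, each section in
$H^0_b(M_0,mK_0)$ extends to a basic holomorphic section near $M_0$, and
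$P_m(t)$ is constant.
\end{theorem}

\begin{proof}
We can extend on a finite Galois cover and average over the deck group. So we may
assume that $\F_0$ is Killing. We may also assume that $P_m(0)>0$. By
Proposition~\ref{prop-closing}, it suffices to extend $m$-canonical forms from
$\mathcal X_0$ to $\mathcal X$.

Let $X$ be the normal complex space underlying $\mathcal X$. Let $D=\sum D_i$ be
its branch divisor, with ramification index $e_i$ along $D_i$. In an orbifold
chart, $t$ is an invariant submersion. Linearizing the local group shows that
$(X,D)$ is locally a product over $\Delta$. Hence the functorial log resolution
$\nu:Y\to X$ of $(X,D)$, see~\cite{BM97,Wl09}, is smooth over $\Delta$. For the
same reason, the strict transforms $D_i'$ and the reduced exceptional divisor $E$
have relative simple normal crossings.

The orbifold K\"ahler form has continuous strictly plurisubharmonic local
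potentials on $X$. So $X$ is a K\"ahler space, by J. Varouchas~\cite{Va89}. After
shrinking $\Delta$, the manifold $Y$ is K\"ahler. Put
\[
B:=\sum_i\frac{\lfloor m(1-1/e_i)\rfloor}{m}\,D_i'+\frac{m-1}{m}\,E .
\]

By Hartogs' theorem, the orbifold $m$-canonical forms are the meromorphic
$m$-canonical forms on $X$ whose only poles are along the $D_i$, of order at most
$\lfloor m(1-1/e_i)\rfloor$. For such a form $\sigma$, the density
$|\sigma|^{2/m}$ is locally integrable. So $\nu^*\sigma$ has poles of order at
most $m-1$ along $E$. The orbifold $m$-canonical forms are therefore exactly the
sections of $m(K_{Y/\Delta}+B)$. The same argument applies to the central fiber.
Theorem~\ref{thm-lw} now gives the extension.
\end{proof}

\end{document}
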